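\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\GT}{\mathbb{GT}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\varkappa}
\newcommand{\de}{\mathrm{e}}
\newcommand{\bq}{\mathbf{Q}}
\newcommand{\PB}{\mathsf{PB}}
\newcommand{\RSK}{\mathsf{RSK}}
\newcommand{\RD}{\mathsf{R}}
\newcommand{\LD}{\mathsf{L}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}
\title{A short proof of the classification of nearest neighbor\\ dynamics on Macdonald processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
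\maketitle

\begin{abstract}
Borodin and Petrov showed that every nearest neighbor dynamics on Macdonald processes is a mixing of the push-block dynamics with fundamental dynamics of three kinds: right-pushing, left-pulling, and RSK-type. Any two of the three kinds suffice.

We give a short proof of this theorem, with explicit mixing coefficients. The pushing and pulling probabilities are unconstrained coordinates on the set of all nearest neighbor dynamics. In these coordinates the push-block dynamics is the origin, the right-pushing and left-pulling dynamics are the unit vectors, and the RSK-type dynamics enter through one four-term identity.

It follows that on arrays of depth $N$ one needs exactly $2N-1$ fundamental dynamics to generate all nearest neighbor ones.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

Many solvable particle systems on the line, TASEP and $q$-TASEP among them, are marginals of Markov processes on triangular arrays of interlacing particles. One way to build such a process is to feed a random word into the Robinson--Schensted--Knuth (RSK) insertion, see O'Connell \cite{OC}. Another, found by Borodin--Ferrari \cite{BF} and rooted in work of Diaconis--Fill \cite{DF}, gives the \emph{push-block dynamics}. Borodin--Corwin \cite{BC} lifted the latter to Macdonald processes.

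Borodin--Petrov \cite{BP} placed both constructions in one class, the \emph{nearest neighbor dynamics}, and classified its members. The purpose of this paper is to give a short proof of their classification. As in \cite{BP}, rates and probabilities may be arbitrary real numbers, and we write `dynamics' in quotation marks as a reminder. Genuine Markov processes are a special case. Numbered references to \cite{BP} follow its arXiv version.

We first describe the statement and the argument informally. Precise definitions are in \S\S\ref{sec:multi}--\ref{sec:nn}.

\paragraph{Multivariate dynamics.}
Fix a depth $N\ge2$, Macdonald parameters $q,t\in[0,1)$, and numbers $a_1,\ldots,a_N>0$. An interlacing array consists of integers $\la^{(k)}_j$, $1\le j\le k\le N$, with $\la^{(k)}_{j+1}\le\la^{(k-1)}_j\le\la^{(k)}_j$. We view $\la^{(k)}_j$ as the position of a particle at level $k$. Macdonald polynomials provide a Markov generator $Q_k$ on each level, and a class of Gibbs measures on arrays which contains the ascending Macdonald processes.

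A \emph{multivariate `dynamics'} preserves this class and makes level $k$ evolve according to $Q_k$. It is specified by the rates at which particles jump to the right on their own, and by the probabilities with which a move at level $k-1$ triggers a move at level $k$.

\paragraph{Nearest neighbor dynamics.}
In a \emph{nearest neighbor} `dynamics', the $i$th particle of level $k-1$ has three options after it moves. It pushes its first unblocked upper right neighbor with probability $r_i$, pulls its upper left neighbor with probability $l_i$, or does nothing. A \emph{mixing} of several such `dynamics' is an affine combination of their rates and probabilities. Its coefficients may depend on $k$ and on the configuration at levels $k-1$ and $k$.

\paragraph{Fundamental `dynamics' and main result.}
In the push-block dynamics a particle is pushed only when interlacing demands it. There are three further families of \emph{fundamental} `dynamics', each member of which singles out one particle per level. In a \emph{right-pushing} (resp.\ \emph{left-pulling}) `dynamics' this particle always pushes (resp.\ pulls), and the others do not act at long range. In an \emph{RSK-type} `dynamics' it is the only particle that attempts independent jumps, and every move propagates to the top level.

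\begin{theorem}[{\cite[Theorems 1.3 and 6.13, and \S6.6]{BP}}]
\label{thm:intro}
Choose any two of the three families. Every nearest neighbor `dynamics' is a mixing of the push-block dynamics and members of the two chosen families.
\end{theorem}

We prove this in \S\ref{sub:class} with explicit coefficients (Theorem \ref{thm:main}). The only outside facts used are standard properties of Macdonald polynomials, stated in Appendix \ref{sec:app}.

\paragraph{Method of proof.}
The proof in \cite[\S\S6.2--6.4]{BP} takes the jump rates and the sums $r_i+l_i$ as parameters. These obey a linear constraint. One linear system is solved to recover the $r_i$, and another, for each pair of families, to find the mixing coefficients. The latter computation is written out for one pair of families when no particle is blocked, and it excludes level~$2$.

We use the $r_i$ and $l_i$ themselves. They are completely free, because the defining equation of a multivariate `dynamics' is just a formula for the jump rates (Proposition \ref{prop:free}). In these coordinates the push-block dynamics is the origin, and the right-pushing and left-pulling `dynamics' are the unit vectors $\RD(i)$ and $\LD(i)$. This already proves the theorem for these two families. The other two cases follow from the identity
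\begin{equation}\label{exchange_intro}
\RD(i)-\LD(i)=T_i\,\big(\RSK(i+1)-\RSK(i)\big),
\end{equation}
where $T_i$ is a positive scalar. No system for the coefficients arises, and all levels and all patterns of blocked particles are treated at once. We also need neither product formulas for the rates nor the skew Cauchy identity, which underlies the commutation relation and the short-range pushing rule in \cite[\S4.3 and \S5.3]{BP}.

In \S\ref{sub:unique} we read off a uniqueness statement of the kind suggested in \cite[\S6.6]{BP}, and correct a hypothesis in two auxiliary propositions of that paper.

\paragraph{Related work.}
All the definitions below, and equation \eqref{w}, come from \cite{BP}. For particular `dynamics' the jump rates are computed from the triggered moves there as well \cite[\S6.4 and \S8.2.2]{BP}. Our contribution is to base the whole classification on that step and on \eqref{exchange_intro}. The generating function argument in Proposition \ref{prop:comm} is a standard one.

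The linear equations in the Schur case $q=t$ are also explained in the lectures of Borodin--Petrov \cite[\S4.4]{BPlect}. Randomized insertions were constructed by O'Connell--Pei \cite{OP}, Bufetov--Petrov \cite{BufP}, Matveev--Petrov \cite{MP}, and Aigner--Frieden \cite{AF}, among others. Bufetov--Petrov \cite{BufPYB} view such constructions as couplings of the two sides of a summation identity; see Petrov \cite{Pet} for a recent survey. We are not aware of a proof of Theorem \ref{thm:intro} other than the original one.

\section{Multivariate dynamics on interlacing arrays}
\label{sec:multi}

\subsection{Stochastic links and univariate dynamics}
\label{sub:links}

Let $\GT_k$ be the set of \emph{signatures} of length $k$, that is, integer vectors $\la=(\la_1\ge\ldots\ge\la_k)$. We write $\mu\prec\la$ if $\la_1\ge\mu_1\ge\la_2\ge\ldots\ge\mu_{k-1}\ge\la_k$. The $j$th unit vector is $\de_j$. A matrix entry indexed by a vector that is not a signature is understood to be zero.

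The normalized Macdonald polynomials
\[
F_\la(x_1,\ldots,x_k):=\frac{P_\la(x_1,\ldots,x_k)}{P_\la(a_1,\ldots,a_k)},\qquad\la\in\GT_k,
\]
form a basis of the symmetric Laurent polynomials in $k$ variables. The \emph{links} $\La=\La^k_{k-1}$ and the \emph{univariate generators} $Q_k$ are the coefficients in the expansions
\begin{align}
F_\la(x_1,\ldots,x_{k-1},a_k)&=\sum_{\mu\in\GT_{k-1}}\La(\la,\mu)\,F_\mu(x_1,\ldots,x_{k-1}),\label{link}\\
\Big(\sum_{i=1}^k(x_i-a_i)\Big)F_\la(x_1,\ldots,x_k)&=\sum_{\nu\in\GT_k}Q_k(\la,\nu)\,F_\nu(x_1,\ldots,x_k).\label{gen}
\end{align}
Putting $x=a$ shows that the rows of $\La$ sum to one and those of $Q_k$ sum to zero. By the branching and Pieri rules (Appendix \ref{sec:app}), these are the matrices of \cite[\S4]{BP}, and:
\begin{itemize}
\item $\La(\la,\mu)$ is positive if $\mu\prec\la$, and zero otherwise;
\item $Q_k(\la,\la+\de_j)$ is positive if $\la+\de_j\in\GT_k$, the other off-diagonal entries are zero, and $Q_k(\la,\la)=-(a_1+\ldots+a_k)$.
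\end{itemize}

\begin{proposition}\label{prop:comm}
We have $\La Q_{k-1}=Q_k\La$ for every $k\ge2$.
\end{proposition}
\begin{proof}
Put $x_k=a_k$ in \eqref{gen} and apply \eqref{link} to both sides. Then apply \eqref{gen} in $k-1$ variables to the left-hand side, and compare the coefficients of $F_\mu$.
\end{proof}

\subsection{Definition}
\label{sub:def}

At levels $k-1$ and $k$ we denote the old states by $\ka,\la$ and the new states by $\mu,\nu$. Given $\mu$ and $\la$, call $\nu$ \emph{admissible} if
\[
\nu\in\{\la,\la+\de_1,\ldots,\la+\de_k\}\qquad\text{and}\qquad\mu\prec\nu.
\]
For $k=2,\ldots,N$, consider two real functions which vanish unless $\nu$ is admissible:
\begin{itemize}
\item \emph{jump rates} $W_k(\la,\nu\,|\,\mu)$, defined for $\mu\prec\la$, whose sum over $\nu$ is zero;
\item \emph{probabilities of triggered moves} $V_k(\la,\nu\,|\,\ka,\mu)$, defined for $\ka\prec\la$ and $\mu=\ka+\de_i\in\GT_{k-1}$, whose sum over $\nu$ is one.
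\end{itemize}
We also put $V_k(\la,\nu\,|\,\mu,\mu):=1_{\nu=\la}$ for $\mu\prec\la$. The particle at level $1$ always jumps at rate $a_1$.

\begin{definition}[{\cite[Definitions 2.8 and 5.1, Remark 6.3]{BP}}]
\label{def:multi}
These functions form a \emph{multivariate `dynamics'} if for all $k$, all $\la,\nu\in\GT_k$, and all $\mu\in\GT_{k-1}$,
\begin{equation}\label{main}
\sum_{\ka\in\GT_{k-1}}\La(\la,\ka)Q_{k-1}(\ka,\mu)\,V_k(\la,\nu\,|\,\ka,\mu)
+\La(\la,\mu)\,W_k(\la,\nu\,|\,\mu)=Q_k(\la,\nu)\La(\nu,\mu).
\end{equation}
Wherever $V_k$ or $W_k$ is undefined, its coefficient is zero and the term is omitted.
\end{definition}

\begin{remark}
We recall the meaning of \eqref{main}. For an array $\boldsymbol\la=(\la^{(1)}\prec\ldots\prec\la^{(k)})$, let $\boldsymbol\la'$ be the array without its top row. The generator on arrays is given by $\bq^{(1)}=Q_1$ and
\[
\bq^{(k)}(\boldsymbol\la,\boldsymbol\nu)=
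\bq^{(k-1)}(\boldsymbol\la',\boldsymbol\nu')\,V_k(\la^{(k)},\nu^{(k)}\,|\,\la^{(k-1)},\nu^{(k-1)})
+1_{\boldsymbol\la'=\boldsymbol\nu'}\,W_k(\la^{(k)},\nu^{(k)}\,|\,\nu^{(k-1)}).
\]
Let $G_k(\la,\boldsymbol\la):=1_{\la^{(k)}=\la}\prod_{m=2}^k\La(\la^{(m)},\la^{(m-1)})$ be the Gibbs measure with top row $\la$. The relations $G_k\bq^{(k)}=Q_kG_k$ express that Gibbs measures are preserved and that level $k$ follows $Q_k$. By induction on $k$, they are equivalent to \eqref{main}. Indeed, given the relation for $k-1$, the $(\la,\boldsymbol\nu)$ entry of the $k$th one is \eqref{main} with $\nu=\nu^{(k)}$ and $\mu=\nu^{(k-1)}$, multiplied by $G_{k-1}(\mu,\boldsymbol\nu')>0$.

No Markov process is lost by allowing only moves by a single unit. For such a process and $\nu\ne\la$, all terms on the left of \eqref{main} are nonnegative, while the right-hand side vanishes unless $\nu$ is admissible.
\end{remark}

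\subsection{Eliminating the jump rates}
\label{sub:free}

If $\mu\not\prec\la$, then at most one $\nu$ is admissible: $\mu\prec\la+\de_j$ forces $j$ to be the only index with $\mu_j>\la_j$. In particular, suppose that a move $\ka\to\mu=\ka+\de_i$ breaks the interlacing with $\la$. Then $\mu_i=\la_i+1$, so $\mu\prec\la+\de_i$, and necessarily
\begin{equation}\label{short}
V_k(\la,\nu\,|\,\ka,\mu)=1_{\nu=\la+\de_i}.
\end{equation}
This is the \emph{short-range pushing rule}. Equation \eqref{main} puts no further restriction on triggered moves:

\begin{proposition}\label{prop:free}
For any probabilities of triggered moves $V_2,\ldots,V_N$, there is exactly one choice of jump rates $W_2,\ldots,W_N$ that completes them to a multivariate `dynamics'.
\end{proposition}
\begin{proof}
Fix $k,\mu,\la$, and write \eqref{main} as $\La(\la,\mu)W_k(\la,\nu\,|\,\mu)=D(\nu)$ by moving the sum over $\ka$ to the right. The function $D$ vanishes unless $\nu$ is admissible. By Proposition \ref{prop:comm},
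\[
\sum_\nu D(\nu)=(Q_k\La-\La Q_{k-1})(\la,\mu)=0.
\]
If $\mu\prec\la$, the only solution is $W_k=D/\La(\la,\mu)$, and it has the required support and sum. If $\mu\not\prec\la$, then $D$ has at most one nonzero value and sums to zero. Hence $D=0$, and the equation reads $0=0$.
\end{proof}

\section{Nearest neighbor dynamics}
\label{sec:nn}

\subsection{Local rules and mixing}
\label{sub:local}

Fix $k\in\{2,\ldots,N\}$ and a pair $\mu\prec\la$ with $\la\in\GT_k$. We suppress this pair in the notation. An index $j\in\{1,\ldots,k\}$ is \emph{free} if $j=1$ or $\la_j<\mu_{j-1}$, that is, if $\la+\de_j$ is admissible. Let $\xi(h)$ be the largest free index not exceeding $h$, and put
\[
I:=\{i\in\{1,\ldots,k-1\}\colon i+1\text{ is free}\}=\{i\colon\mu-\de_i\prec\la\}.
\]
Thus $I$ lists the lower particles that may have just moved; see Fig.~\ref{fig:rule}.

\begin{figure}[htbp]
\begin{center}
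\begin{tikzpicture}[>=stealth,p/.style={circle,fill,inner sep=1.8pt}]
\draw[gray] (-0.7,0)--(9.7,0);
\draw[gray] (-0.7,1.4)--(9.7,1.4);
\node[p,label=above:{$\la_4$}] (a4) at (0,1.4) {};
\node[p,label=above:{$\la_3$}] (a3) at (3,1.4) {};
\node[p,label=above:{$\la_2$}] (a2) at (5,1.4) {};
\node[p,label=above:{$\la_1$}] (a1) at (9,1.4) {};
\node[p,label=below:{$\mu_3$}] (b3) at (1.5,0) {};
\node[p,label=below:{$\mu_2$}] (b2) at (3,0) {};
\node[p,label=below:{$\mu_1$}] (b1) at (7,0) {};
\draw[->,dashed,thick] (b3)--node[below left]{$l_3$}(a4);
\draw[->,dashed,thick] (b3)--node[below right]{$r_3$}(a2);
\draw[->,dashed,thick] (b1)--node[below left]{$l_1$}(a2);
\draw[->,dashed,thick] (b1)--node[below right]{$r_1$}(a1);
\end{tikzpicture}
\end{center}
\caption{A local rule for $k=4$. The free indices are $1,2,4$, so $I=\{1,3\}$ and $\xi(3)=2$.}
\label{fig:rule}
\end{figure}

\begin{definition}[{\cite[Definition 6.1]{BP}}]
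A multivariate `dynamics' is \emph{nearest neighbor} if for every pair $\mu\prec\la$ and every $i\in I$, the function $V_k(\la,\cdot\,|\,\mu-\de_i,\mu)$ vanishes outside the three points $\la+\de_{\xi(i)}$, $\la+\de_{i+1}$, and $\la$.
\end{definition}

Denote its values at these points by $r_i$, $l_i$, and $1-c_i$, respectively, so that $c_i=r_i+l_i$. We call the vector
\[
X=(r_i,l_i)_{i\in I}\in\R^{2|I|}
\]
the \emph{local rule} of the `dynamics' at $(\mu,\la)$. For $1\le j\le k$ and $1\le i\le k-1$, set
\[
w_j:=\frac{W_k(\la,\la+\de_j\,|\,\mu)}{a_k},\quad
S_j:=\frac{Q_k(\la,\la+\de_j)\La(\la+\de_j,\mu)}{a_k\La(\la,\mu)},\quad
T_i:=\frac{\La(\la,\mu-\de_i)Q_{k-1}(\mu-\de_i,\mu)}{a_k\La(\la,\mu)}.
\]
We have $w_j=S_j=0$ unless $j$ is free. Also $T_i>0$ for $i\in I$, and $T_i=0$ otherwise. For $\nu=\la+\de_j$, equation \eqref{main} becomes
\begin{equation}\label{w}
w_j=S_j-\sum_{i\in I}T_i\big(r_i1_{j=\xi(i)}+l_i1_{j=i+1}\big).
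\end{equation}

\begin{definition}[{\cite[\S6.6]{BP}}]
Take finitely many nearest neighbor `dynamics' $(W^s_k,V^s_k)$, and real functions $\theta_s(\mu,\la)$ of an interlacing pair with $\sum_s\theta_s=1$. Their \emph{mixing} is given by \eqref{short} for $\mu\not\prec\la$, and for $\mu\prec\la$ by
\[
W_k(\la,\nu\,|\,\mu)=\sum_s\theta_s(\mu,\la)W_k^s(\la,\nu\,|\,\mu),\qquad
V_k(\la,\nu\,|\,\ka,\mu)=\sum_s\theta_s(\mu,\la)V_k^s(\la,\nu\,|\,\ka,\mu).
\]
\end{definition}

\begin{proposition}\label{prop:coord}
Assign an arbitrary vector of $\R^{2|I|}$ to each pair $\mu\prec\la$ at each level $k=2,\ldots,N$. Exactly one nearest neighbor `dynamics' has these vectors as its local rules. The mixing of `dynamics' with local rules $X^s$ is the `dynamics' with local rules $\sum_s\theta_sX^s$.
\end{proposition}
\begin{proof}
The vectors and \eqref{short} specify the $V_k$, so the first claim is Proposition \ref{prop:free}. For the second, all values of $V_k$ and $W_k$ at $(\mu,\la)$ are affine functions of the local rule at $(\mu,\la)$. For $W_k$ this follows from \eqref{w} and the zero sum condition.
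\end{proof}

\subsection{Fundamental `dynamics'}
\label{sub:fund}

By Proposition \ref{prop:coord}, to define a `dynamics' it is enough to name its local rules. Those of the fundamental `dynamics' of \cite[\S\S6.4--6.5]{BP} are as follows.
\begin{itemize}
\item The push-block rule $\PB$ is the zero vector.
\item For $i\in I$, the right-pushing rule $\RD(i)$ is the unit vector with $r_i=1$, and the left-pulling rule $\LD(i)$ is the unit vector with $l_i=1$. For the remaining $i\in\{1,\ldots,k-1\}$ both are zero.
\item For $h\in\{1,\ldots,k\}$, the RSK-type rule $\RSK(h)$ has coordinates
\begin{equation}\label{rsk}
r_m=\frac{S_1+\ldots+S_m-T_1-\ldots-T_{m-1}-1_{h\le m}}{T_m},\qquad l_m=1-r_m,\qquad m\in I.
\end{equation}
\end{itemize}

\begin{definition}
The \emph{push-block dynamics} has local rule $\PB$ everywhere. An \emph{RSK-type fundamental `dynamics'} is obtained by choosing an index $h\in\{1,\ldots,k\}$ for each $k=2,\ldots,N$, and using $\RSK(h)$ at all pairs $\mu\prec\la$ with $\la\in\GT_k$. The \emph{right-pushing} and \emph{left-pulling fundamental `dynamics'} are obtained in the same way from $\RD(i)$ and $\LD(i)$, with $i\in\{1,\ldots,k-1\}$.
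\end{definition}

These three families have $N!$, $(N-1)!$, and $(N-1)!$ members. We next confirm that \eqref{rsk} has the meaning given in the Introduction: particle $h$ attempts jumps at rate $a_k$, and hands them to particle $\xi(h)$ when it is blocked. The proof of Theorem \ref{thm:main} does not depend on this check.

\begin{proposition}[{cf.\ \cite[\S6.3]{BP}}]\label{prop:rsk}
A local rule is determined by the numbers $c_i$ and $w_j$. The rule $\RSK(h)$ is the one with $c_i=1$ for all $i\in I$ and $w_j=1_{j=\xi(h)}$ for all $j$.
\end{proposition}
\begin{proof}
The $(\la,\mu)$ entry of Proposition \ref{prop:comm}, divided by $a_k\La(\la,\mu)$, gives the first identity below. Summing \eqref{w} over all $j$ then gives the second:
\begin{equation}\label{total}
\sum_{j=1}^kS_j=1+\sum_{i\in I}T_i,\qquad\sum_{j=1}^kw_j=1+\sum_{i\in I}(1-c_i)T_i.
\end{equation}
Let $m\in I$. As $m+1$ is free, we have $\xi(i)>m$ for all $i>m$. So the sum of \eqref{w} over $j\le m$ is
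\[
w_1+\ldots+w_m=S_1+\ldots+S_m-\sum_{i\in I,\;i<m}c_iT_i-r_mT_m.
\]
This expresses $r_m$ through $c$ and $w$, which proves the first claim. For $\RSK(h)$ we obtain $w_1+\ldots+w_m=1_{h\le m}$ for all $m\in I\cup\{k\}$. Cut $\{1,\ldots,k\}$ into intervals after each element of $I$. Then $w$ sums to one on the interval containing $h$, and to zero on the others. The only free index in an interval is its smallest element, so $w_j=1_{j=\xi(h)}$.
\end{proof}

\subsection{Classification}
\label{sub:class}

The following is Theorem \ref{thm:intro} with explicit coefficients.

\begin{theorem}\label{thm:main}
Every local rule $X=(r_i,l_i)_{i\in I}$ satisfies, with $\theta_0:=1-\sum_{i\in I}c_i$,
\begin{align}
X&=\theta_0\,\PB+\sum_{i\in I}r_i\,\RD(i)+\sum_{i\in I}l_i\,\LD(i)\label{RL}\\
&=\theta_0\,\PB+\sum_{i\in I}c_i\,\RD(i)+\sum_{i\in I}l_iT_i\,\big(\RSK(i)-\RSK(i+1)\big)\label{RK}\\
&=\theta_0\,\PB+\sum_{i\in I}c_i\,\LD(i)+\sum_{i\in I}r_iT_i\,\big(\RSK(i+1)-\RSK(i)\big).\label{LK}
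\end{align}
Consequently, for any two of the three fundamental families, the nearest neighbor `dynamics' are exactly the mixings of the push-block dynamics with members of these two families.
\end{theorem}
\begin{proof}
Since $\PB=0$, formula \eqref{RL} is the expansion of $X$ in unit vectors.

Let $i\in I$. When $h$ changes from $i$ to $i+1$, the indicator $1_{h\le m}$ in \eqref{rsk} changes only for $m=i$. So $r_i$ increases by $1/T_i$, $l_i$ decreases by $1/T_i$, and the other coordinates stay the same. That is,
\begin{equation}\label{exchange}
\RD(i)-\LD(i)=T_i\,\big(\RSK(i+1)-\RSK(i)\big).
\end{equation}
Using this to eliminate $\LD(i)$ or $\RD(i)$ from \eqref{RL}, we get \eqref{RK} or \eqref{LK}, respectively.

In each of the three formulas the coefficients sum to one. Each rule that occurs is the local rule at $(\mu,\la)$ of a fundamental `dynamics' of the same kind. For a rule with index $h$, take the `dynamics' that uses index $h$ at all levels where it is allowed, and index $1$ at the other levels. Give these `dynamics' and the push-block one the coefficients displayed above, separately for each pair $(\mu,\la)$. By Proposition \ref{prop:coord}, the resulting mixing is the `dynamics' with local rules $X$. The same proposition shows that every mixing is a nearest neighbor `dynamics'.
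\end{proof}

\subsection{Uniqueness and constant propagation probability}
\label{sub:unique}

The proof of the classification is complete. We end with three supplements that are easy to see in the same coordinates.

\begin{proposition}\label{prop:unique}
{\bf1.} The coefficients in \eqref{RL} are unique, given that they sum to one. The least number of nearest neighbor `dynamics' whose mixings give all nearest neighbor `dynamics' is $2N-1$, and it is attained by fundamental ones.

{\bf2.} The rules $\RSK(j)$, $j$ free, and $\RD(i)$, $i\in I$, form an affine basis of $\R^{2|I|}$ if and only if $|I|\ne1$. The same holds with $\LD(i)$ in place of $\RD(i)$.

{\bf3.} If $c_i=C$ for all $i\in I$, then (cf.\ \cite[Proposition 6.10]{BP})
\[
X=(1-C)\,\PB+\sum_{j\ \mathrm{free}}\big(w_j-(1-C)S_j\big)\,\RSK(j).
\]
\end{proposition}
\begin{proof}
1. The origin and the unit vectors form an affine basis. The mixing built from \eqref{RL} in the proof of Theorem \ref{thm:main} involves $1+2(N-1)$ fixed fundamental `dynamics'. On the other hand, at a pair with $k=N$ and all indices free, every point of $\R^{2N-2}$ occurs as a local rule. This space is not the affine hull of fewer than $2N-1$ points.

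2. There are $2|I|+1$ rules, so we must decide when they span $\R^{2|I|}$ affinely. We have $\RSK(h)=\RSK(\xi(h))$. By \eqref{exchange}, the differences of the RSK-type rules span the kernel of the surjection $X\mapsto(c_i)_{i\in I}$. The images of our rules under this map are $(1,\ldots,1)$ and the unit vectors of $\R^{|I|}$. They span affinely unless $(1,\ldots,1)$ satisfies $\sum_ic_i=1$, that is, unless $|I|=1$.

3. By \eqref{total}, the coefficients of the $\RSK(j)$ sum to $C$. So the right-hand side is an affine combination with all $c_i$ equal to $C$. Its $j$th rate is $(1-C)S_j+w_j-(1-C)S_j=w_j$. By Proposition \ref{prop:rsk} it equals $X$.
\end{proof}

\begin{remark}
Propositions 6.6 and 6.7 of \cite{BP} assert the basis property of part 2 whenever $k\ge3$. The correct hypothesis is $|I|\ne1$, which can fail at any level because of blocking. An example is $\la=(1,0,0)$, $\mu=(1,0)$. The statement of the classification theorem in \cite{BP} is unaffected, since it includes the push-block dynamics.
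\end{remark}

\appendix
\section{Macdonald polynomials}
\label{sec:app}

We use the following facts from Macdonald's book \cite{Mac}, for $q,t\in[0,1)$. The polynomials $P_\la(x_1,\ldots,x_k)$, where $\la\in\GT_k$ and $\la_k\ge0$, form a basis of the symmetric polynomials in $k$ variables, and $P_{\la+(1,\ldots,1)}=x_1\cdots x_kP_\la$ \cite[VI.4]{Mac}. With $|\la|:=\sum_j\la_j$, the branching rule \cite[VI, (7.13$'$)]{Mac} and the one-box Pieri rule \cite[VI, (6.24)]{Mac} read
\begin{align*}
P_\la(x_1,\ldots,x_k)&=\sum_{\mu\prec\la}\psi_{\la/\mu}\,x_k^{|\la|-|\mu|}\,P_\mu(x_1,\ldots,x_{k-1}),\\
(x_1+\ldots+x_k)\,P_\la(x_1,\ldots,x_k)&=\sum_{j\colon\la+\de_j\in\GT_k}\psi'_{\la+\de_j/\la}\,P_{\la+\de_j}(x_1,\ldots,x_k).
\end{align*}
The coefficients $\psi$ and $\psi'$ are finite products of factors $(1-q^ut^v)^{\pm1}$, where $u,v\ge0$ are integers, not both zero. In particular, they are positive.

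Multiplication by powers of $x_1\cdots x_k$ extends the $P_\la$ to all signatures, giving a basis of the symmetric Laurent polynomials. Both rules carry over, with shift invariant coefficients. Iterating the branching rule gives $P_\la(a_1,\ldots,a_k)>0$. Dividing the two rules by this number, we find that the nonzero entries of $\La$ and the nonzero off-diagonal entries of $Q_k$ in \eqref{link}--\eqref{gen} are
\[
\La(\la,\mu)=\frac{P_\mu(a_1,\ldots,a_{k-1})}{P_\la(a_1,\ldots,a_k)}\,\psi_{\la/\mu}\,a_k^{|\la|-|\mu|},\qquad
Q_k(\la,\la+\de_j)=\frac{P_{\la+\de_j}(a_1,\ldots,a_k)}{P_\la(a_1,\ldots,a_k)}\,\psi'_{\la+\de_j/\la},
\]
and that $Q_k(\la,\la)=-(a_1+\ldots+a_k)$. These are the definitions in \cite[\S4]{BP}, and they give the properties listed in \S\ref{sub:links}. They also give
\[
S_j=\frac{\psi_{\la+\de_j/\mu}}{\psi_{\la/\mu}}\,\psi'_{\la+\de_j/\la}\quad(j\text{ free}),\qquad
T_i=\frac{\psi_{\la/\mu-\de_i}}{\psi_{\la/\mu}}\,\psi'_{\mu/\mu-\de_i}\quad(i\in I),
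\]
so our $S_j$ and $T_i$ agree with those of \cite[\S5.4]{BP}.

\end{document}
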